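\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dt}{\mathrm{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\title[A maximum principle for degenerate Navier--Stokes flows]{A Maximum Principle Proof of Global Regularity for the Degenerate Compressible Navier--Stokes Equations with Large Data of Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Zhang, and Zhu proved that large spherically symmetric solutions of the compressible Navier--Stokes equations, with viscosity proportional to the density, stay regular for all time in two and three dimensions. We give a short, self-contained proof of their theorem in its full form. The dissipation of the Bresch--Desjardins entropy shows that the squared sound speed is dominated by the zeroth-order term of the radial vector Laplacian, up to an integrable function of time. A maximum principle then bounds the velocity and the effective velocity before the density is known to be bounded. The density bounds and all higher regularity follow by linear estimates. One argument covers far-field vacuum and positive far-field density, for every $\gamma>1$ in two dimensions and for $1<\gamma\le3$ in three dimensions.
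\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A spherically symmetric gas flow focuses waves at its center, where the density might become infinite (implosion) or vanish (cavitation). This paper concerns a model in which neither happens, however large the data are. We consider the compressible Navier--Stokes equations in $\R^n$, $n=2$ or $3$,
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\diver(\rho u)=0,\\
(\rho u)_t+\diver(\rho u\otimes u)+\nabla P=2\alpha\diver(\rho\,\mathbb{D}u),
\end{cases}
\end{equation}
with spherically symmetric initial data
\begin{equation}\label{IC}
(\rho,u)|_{t=0}=(\rho_0,u_0)
\end{equation}
and the far-field condition
\begin{equation}\label{FF}
(\rho,u)(t,x)\to(\bar\rho,0)\qquad\text{as }|x|\to\infty .
\end{equation}
Here $\rho$ is the density, $u\in\R^n$ is the velocity, $\mathbb{D}u$ is the symmetric part of $\nabla u$, and $P=A\rho^\gamma$. The constants satisfy $A,\alpha>0$, $\gamma>1$, and $\bar\rho\ge0$. The case $\gamma=n=2$ is the viscous shallow water system.

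The study of \eqref{NS} rests on the effective velocity $v=u+2\alpha\nabla\log\rho$ and its entropy, found by Bresch--Desjardins \cite{BD} and Bresch--Desjardins--Lin \cite{BDL}. Global weak solutions were constructed by Vasseur--Yu \cite{VY} and Li--Xin \cite{LX}, and local regular solutions with far-field vacuum by Li--Pan--Zhu \cite{LPZ}. Estimates of $v$ gave large global solutions in one dimension (Haspot \cite{Ha}) and outside a ball (Cao--Li--Zhu \cite{CLZ}). Including the center is a real difficulty: for constant viscosity, smooth radial solutions can implode there \cite{MRRS}. Chen--Zhang--Zhu \cite{CZZ} overcame it and proved global regularity for \eqref{NS}--\eqref{FF}, for $\gamma>1$ if $n=2$ and $1<\gamma<3$ if $n=3$. Independently, Huang--Meng--Zhang \cite{HMZ} treated a disk with $\gamma\ge\frac32$.

The proof in \cite{CZZ} passes through three stages before the Sobolev estimates begin. The density is first bounded above through the moments $\int\rho(|u|^p+|v|^p)\dd x$ with $p>n$. This needs weighted Hardy inequalities and, for $n=3$ and $\gamma>2$, an iteration over exponents. A second family of moments, without the radial weight, bounds $v$. A third group of estimates bounds the density below. Moments are also the route to the density bound in the later works \cite{GH,Lei,CZZ2,LL,HL,HM}; see \cite[\S1.2]{HM} for an account.

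We reverse the order and bound the velocities first. Put $\nu=2\alpha$, $r=|x|$, and $a=P'(\rho)/\nu$. The pressure acts on both $u$ and $v$ through the force $a(u-v)$, while viscosity damps $|u|$ at the rate $\nu(n-1)/r^2$. The entropy dissipation gives, in a few lines,
\begin{equation}\label{key-intro}
a(t,x)\le\frac{\nu(n-1)}{4r^2}+K(t),\qquad \int_0^TK\dd t\le C_0(1+T).
\end{equation}
So the singular term at the origin absorbs the force, and one comparison argument bounds $u$ and $v$ in $L^\infty$. Then $\log\rho$ is Lipschitz, and $u$ solves a heat equation with bounded drift and bounded source. No higher moments or Hardy inequalities are needed.

Several ingredients have precedents. Comparison arguments for the pair $(u,v)$, in the spirit of invariant regions \cite{CCS}, appear in three recent papers. Huang--Li \cite{HL} use one after the upper bound of the density is known. Huang--Meng \cite[Lemma 3.2]{HM} bound the radial components of $u$ and $v$ from below, for strictly concave viscosities in a ball, after a first moment estimate. Closest to our order of argument, Huang--Lei--Meng \cite{HLM} study flows with swirl in a disk; for the symmetric stress they obtain these one-sided bounds first and then bound the density through the enclosed mass. In a three-dimensional ball, $\gamma=3$ is covered by \cite{LL,HM}, and \cite{HM} uses the dissipation as an integrable Gr\"onwall coefficient for the moments. What we add is \eqref{key-intro}, the two-sided bound that it yields in one step, and the resulting short proof of the whole theorem. No result of these papers or of \cite{CZZ} is used. We rely only on Sobolev-type inequalities and on elementary facts about the heat equation and ordinary differential equations.

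The theorems are stated in \S\ref{sec-main}, and the system is reformulated in \S\ref{sec-ref}. The core of the proof is \S\ref{sec-bounds}. The linear estimates follow in \S\ref{sec-est}, and the theorems are proved in \S\ref{sec-global}. Local existence is proved in \S\ref{sec-local}. Two appendices contain the auxiliary lemmas.

\section{Main Theorems}\label{sec-main}

Throughout, $n,s\in\{2,3\}$ and function spaces are over $\R^n$. We write $C_tZ=C([0,T];Z)$ and $L^p_tZ=L^p(0,T;Z)$. A scalar function is \emph{radial} if it depends only on $r$, and a vector field is \emph{radial} if it has the form $\varphi(r)x/r$. We assume that
\begin{equation}\label{gamma}
1<\gamma<\infty\quad\text{if }n=2,\qquad\qquad 1<\gamma\le3\quad\text{if }n=3.
\end{equation}
The letter $C_0$ denotes constants that depend only on the data and on $(n,\alpha,A,\gamma,\bar\rho)$. Constants $C(T)$ may also depend on $T$; they are finite and nondecreasing for $T\in(0,\infty)$.

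The solution class is that of \cite[Definitions 2.1--2.2]{CZZ}. It does not require symmetry.

\begin{mydef}\label{def-reg}
A distributional solution of \eqref{NS}--\eqref{FF} on $[0,T]\times\R^n$ is a \emph{regular solution of order $s$} if
\[
u\in C_tH^s\cap L^2_tH^{s+1},\qquad u_t\in C_tH^{s-2}\cap L^2_tH^{s-1},
\]
and the density satisfies, when $\bar\rho=0$,
\begin{gather*}
0<\rho\in C_tL^1,\qquad \nabla\log\rho\in L^\infty_tL^\infty,\\
\nabla\rho^{\gamma-1},\ (\rho^{\gamma-1})_t\in C_tH^{s-1},\qquad \nabla^2\log\rho,\ (\nabla\log\rho)_t\in C_tH^{s-2},
\end{gather*}
and, when $\bar\rho>0$,
\[
\inf\rho>0,\qquad \rho-\bar\rho\in C_tH^s,\qquad \nabla\rho\in L^\infty_tL^\infty,\qquad \rho_t\in C_tH^{s-1}.
\]
\end{mydef}

\subsection{Global solutions with far-field vacuum}

\begin{thm}\label{thm-vac}
Let $\bar\rho=0$ and assume \eqref{gamma}. Let $(\rho_0,u_0)$ be radial, with
\begin{equation}\label{data-vac}
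0<\rho_0\in L^1,\qquad \nabla\rho_0^{\gamma-1}\in H^{s-1},\qquad \nabla^2\log\rho_0\in H^{s-2},\qquad u_0\in H^s.
\end{equation}
If $(n,s)=(3,2)$, assume also that $\nabla\log\rho_0\in L^\infty$. Then, for every $T>0$, problem \eqref{NS}--\eqref{FF} has exactly one regular solution of order $s$ on $[0,T]$. It is radial and has the following properties.
\begin{enumerate}
\item[(i)] $\sqrt t\,u\in L^\infty_tH^{s+1}$, $\sqrt t\,u_t\in L^\infty_tH^{s-1}\cap L^2_tH^s$, and $\sqrt t\,u_{tt}\in L^2_tH^{s-2}$. If $s=3$, then also $\sqrt t\,u_{tt}\in L^\infty_tL^2$.
\item[(ii)] The following functions are continuous on the indicated sets:
\[
\begin{array}{c|l|l}
(n,s)&[0,T]\times\R^n&(0,T]\times\R^n\\ \hline
(2,2)&\rho,\ \nabla\rho,\ u&\rho_t,\ \nabla u,\ \nabla^2u,\ u_t\\
(2,3)&\rho,\ \nabla\rho,\ \rho_t,\ u,\ \nabla u,\ \nabla^2u,\ u_t&\\
(3,2)&\rho,\ u&\nabla u\\
(3,3)&\rho,\ \nabla\rho,\ \rho_t,\ u,\ \nabla u&\nabla^2u,\ u_t
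\end{array}
\]
If $(n,s)=(3,2)$, then in the region $x\ne0$ the functions $\nabla\rho,\rho_t,\nabla u$ are continuous for $t\ge0$, and $\nabla^2u,u_t$ are continuous for $t>0$.
\item[(iii)] $\int\rho(t)\dd x=\int\rho_0\dd x$ and $\int(\rho u)(t)\dd x=0$ for $t\in[0,T]$.
\item[(iv)] On $[0,T]\times\R^n$,
\begin{equation}\label{dens}
C(T)^{-1}\rho_0(x)\le\rho(t,x)\le C(T)\rho_0(x),
\end{equation}
and $\rho(t,x)\le\min\{C(T),\,C_0r^{1-n}\}$.
\end{enumerate}
\end{thm}

\subsection{Global solutions with strictly positive initial density}

\begin{thm}\label{thm-pos}
Let $\bar\rho>0$ and assume \eqref{gamma}. Let $(\rho_0,u_0)$ be radial, with $\inf\rho_0>0$ and $(\rho_0-\bar\rho,u_0)\in H^s$. If $(n,s)=(3,2)$, assume also that $\nabla\rho_0\in L^\infty$. Then, for every $T>0$, problem \eqref{NS}--\eqref{FF} has exactly one regular solution of order $s$ on $[0,T]$. It is radial, it satisfies {\rm(i)} and {\rm(ii)} of Theorem \ref{thm-vac}, and $C(T)^{-1}\le\rho\le C(T)$.
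\end{thm}

\begin{rk}
These statements contain Theorems 2.1--2.4 of \cite{CZZ}, and add the endpoint $\gamma=3$ for $n=3$. The lower bound stated there is
\[
\rho(t,x)\ge\min\big\{C(T)^{-1},\ (e^{-1}\underline\rho(r))^{C(T)(\sqrt r+1)}\big\},\qquad \underline\rho(r)=\inf_{|y|\le r}\rho_0(y).
\]
It follows from \eqref{dens}. This is clear if $\underline\rho\ge1$, and otherwise $C^{-1}\underline\rho\ge(e^{-1}\underline\rho)^{C(\sqrt r+1)}$ for every $C\ge1$. Property (iii) is listed in \cite{CZZ} for $\bar\rho>0$ as well. In that case the mass is infinite at all times, and the momentum of every ball centered at the origin vanishes by symmetry.
\end{rk}

\begin{rk}
The corollaries in \cite[\S2]{CZZ} also follow. If $\gamma\ge\frac32$, the second condition in \eqref{data-vac} is redundant. Indeed, the other hypotheses make $\rho_0$ and $\nabla\log\rho_0$ bounded (see \S\ref{sub-ref}), so $\rho_0^{\gamma-1}\in L^2\cap L^\infty$, and one differentiates $\nabla\rho_0^{\gamma-1}=(\gamma-1)\rho_0^{\gamma-1}\nabla\log\rho_0$. The shallow water system is covered with either $\mathbb{D}u$ or $\nabla u$ in the stress: the two agree for radial flows, and our uniqueness proof applies to both.
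\end{rk}

\section{Notations, Reformulation, and Main Strategy}\label{sec-ref}

\subsection{Notations}
We set $m=n-1$, $\nu=2\alpha$, $\kappa=\nu/(\gamma-1)$, $\|\cdot\|_p=\|\cdot\|_{L^p}$, and $\Dt_w=\partial_t+w\cdot\nabla$. The flow of the transporting field is denoted by $X_t$. We use the spaces
\begin{align*}
E^j_T&=L^\infty_tH^j\cap L^2_tH^{j+1},\qquad \|f\|_{E^j_T}^2=\|f\|_{L^\infty_tH^j}^2+\|f\|_{L^2_tH^{j+1}}^2,\\
\cC_T&=\{f\in L^\infty([0,T]\times\R^n)\cap C_tL^2_{\rm loc}:\ \nabla f\in C_tH^{s-2}\}.
\end{align*}
A radial vector field $f$ has a symmetric gradient, so $\mathbb{D}f=\nabla f$ and $\nabla\diver f=\Delta f$. For $f=\varphi(r)x/r$ and $g=\chi(r)x/r$,
\begin{equation}\label{polar}
\nabla f:\nabla g=\varphi'\chi'+\frac{m\varphi\chi}{r^2}.
\end{equation}

\subsection{A reformulation}\label{sub-ref}
For $\rho>0$ define
\begin{equation}\label{vars}
\psi=\nabla\log\rho,\qquad v=u+\nu\psi,\qquad a=\frac{A\gamma}{\nu}\rho^{\gamma-1}.
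\end{equation}
The use of a power of $\rho$ and of $\psi$ as unknowns follows \cite{LPZ,CZZ}; we work with $v$ in place of $\psi$ throughout. The pressure force is
\begin{equation}\label{force}
-\rho^{-1}\nabla P=-\kappa\nabla a=a(u-v).
\end{equation}

\begin{mydef}
Radial data are \emph{admissible} if $\rho_0>0$, $u_0\in H^s$, $(a_0,v_0)\in L^\infty$, and $(\nabla a_0,\nabla v_0)\in H^{s-2}$. A \emph{strong solution} on $[0,T]$ is a radial distributional solution of \eqref{NS}--\eqref{IC} such that $\rho$ is positive and continuous, $u\in E^s_T\cap C_tH^s$, and $a,v\in\cC_T$.
\end{mydef}

The data of both theorems are admissible. In Theorem \ref{thm-vac}, $\psi_0$ is bounded, by hypothesis or by Lemma \ref{lem-rad}(a),(c). Then $\rho_0$ is bounded, because every positive density satisfies
\begin{equation}\label{average}
\rho(x)\le e^{\|\psi\|_\infty}|B_1|^{-1}\int_{B_1(x)}\rho\dd y .
\end{equation}
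In Theorem \ref{thm-pos}, $\nabla\rho_0$ is bounded for the same reasons. Also $\rho_0$ lies between two positive constants, so $\log(\rho_0/\bar\rho)$ and $\rho_0^{\gamma-1}-\bar\rho^{\gamma-1}$ belong to $H^s$.

Now let $(\rho,u)$ be a strong solution. The continuity equation reads $\Dt_u\log\rho=-\diver u$. Since $u$ and $\psi$ are curl-free, its gradient is
\begin{equation}\label{psi}
\Dt_u\psi+\psi\cdot\nabla u+\Delta u=0 .
\end{equation}
The momentum equation divided by $\rho$ is $\Dt_uu=\nu\Delta u+\nu\psi\cdot\nabla u+a(u-v)$. Adding $\nu$ times \eqref{psi} cancels the viscous terms. Hence
\begin{equation}\label{S}
\begin{cases}
\Dt_ua+(\gamma-1)a\diver u=0,\\
\Dt_uv=a(u-v),\\
u_t-\nu\Delta u=(v-2u)\cdot\nabla u+a(u-v).
\end{cases}
\end{equation}
Neither $a$ nor $v$ need belong to $L^2$, so we measure them by
\[
Y(t)=\|av\|_2+\|\nabla a\|_{H^{s-2}}+\|\nabla v\|_{H^{s-2}} .
\]
By \eqref{force}, $Y(0)$ is finite for admissible data. The next result is proved in \S\ref{sec-local}.

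\begin{thm}\label{thm-local}
Let the data be admissible, with $1+\|a_0\|_\infty+\|v_0\|_\infty+Y(0)+\|u_0\|_{H^s}\le I$. Then a strong solution exists on $[0,T]$ for some $T>0$ that depends only on $(I,n,\nu,\gamma)$.
\end{thm}

\subsection{Main strategy}
By $\eqref{S}_2$, $v$ relaxes toward $u$, so it never exceeds its initial size or the past size of $u$. Suppose that $|u|$ reaches a new maximum $N\ge\|v\|_\infty$ at radius $r$. The force there is at most $2aN$, and the Laplacian contributes at most $-\nu mN/r^2$. Therefore only the excess of $a$ over a multiple of $r^{-2}$ can make $N$ grow. Lemma \ref{lem-key} shows that this excess is integrable in time, and Lemma \ref{lem-max} carries out the comparison by truncation.

\section{Global Uniform Bounds of the Velocities and the Density}\label{sec-bounds}

In this section and in \S\ref{sub-grad}, $(\rho,u)$ is a strong solution on $[0,T]$ under the hypotheses of Theorem \ref{thm-vac} or \ref{thm-pos}. The continuity equation gives
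\begin{equation}\label{lagr}
\rho(t,X_t(y))=\rho_0(y)\exp\Big(-\int_0^t\diver u(\tau,X_\tau(y))\dd\tau\Big)=\frac{\rho_0(y)}{\det\nabla X_t(y)} .
\end{equation}
We combine this with Lemma \ref{lem-tr}(a), applied to $\Dt_u(\rho-\bar\rho)+(\rho-\bar\rho)\diver u=-\bar\rho\diver u$, and obtain
\begin{equation}\label{low}
\begin{aligned}
&\rho\in C_tL^1\ \text{ and }\ \|\rho(t)\|_1=\|\rho_0\|_1&&\text{if }\bar\rho=0,\\
&\rho-\bar\rho\in C_tL^2\ \text{ and }\ \inf\rho>0&&\text{if }\bar\rho>0.
\end{aligned}
\end{equation}
In the second case \eqref{force} also gives $v\in L^\infty_tL^2$. Set
\[
\Pi(\rho)=\frac{A}{\gamma-1}\big(\rho^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)\big)\ge0,\qquad \cD(t)=\|\nabla\rho^{\gamma/2}(t)\|_2^2 .
\]
We begin with the energy and Bresch--Desjardins entropy estimates.

\begin{lem}\label{lem-ent}
$\displaystyle\sup_{t\le T}\int\big(\rho|u|^2+\rho|v|^2+\Pi(\rho)\big)\dd x+\int_0^T\cD\dd t\le C_0$.
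\end{lem}

\begin{proof}
Let $Q=\Pi+P-P(\bar\rho)$. The continuity equation gives $\Pi_t+\diver(Qu)=u\cdot\nabla P$. We add to it either the momentum equation multiplied by $u$, or $\rho\Dt_uv=-\nabla P$ multiplied by $v$:
\begin{align*}
\big(\tfrac12\rho|u|^2+\Pi\big)_t+\diver\big((\tfrac12\rho|u|^2+Q)u-\nu\rho(\nabla u)u\big)&=-\nu\rho|\nabla u|^2,\\
\big(\tfrac12\rho|v|^2+\Pi\big)_t+\diver\big((\tfrac12\rho|v|^2+Q)u\big)&=-\nu\psi\cdot\nabla P=-\tfrac{4\nu A}{\gamma}|\nabla\rho^{\gamma/2}|^2 .
\end{align*}
The functions $\rho,u,v$ are bounded and have locally square integrable first derivatives in $(t,x)$, which justifies the computation. By \eqref{low} and the line after it, the initial energies are finite and both fluxes lie in $L^1([0,T]\times\R^n)$. Integrate against a cutoff $\zeta(x/R)$ and let $R\to\infty$.
\end{proof}

Since $\Pi(z)\to\infty$ as $z\to\infty$, Lemma \ref{lem-ent} shows that every unit ball contains a point where $\rho\le C_0$. Writing $\rho=\rho(t,r)$, we conclude:
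\begin{equation}\label{good}
\text{for all $t$ and $r\ge0$ there is $r_*\in[r,r+2]$ with $\rho(t,r_*)\le C_0$.}
\end{equation}
The next lemma is the only place where the upper bound on $\gamma$ is used.

\begin{lem}\label{lem-key}
With $K(t)=C_0(1+\cD(t))$, we have $\displaystyle a(t,r)\le\frac{\nu m}{4r^2}+K(t)$ for all $r>0$.
\end{lem}

\begin{proof}
Integrate $\partial_r\rho^{\gamma/2}$ from $r$ to $r_*$. By \eqref{good} and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\rho^\gamma(t,r)\le C_0+2\ell(r)\cD(t),\qquad \ell(r)=\int_r^{r+2}z^{-m}\dd z .
\end{equation}
There is nothing to prove where $\rho\le1$ or $a\le\nu m/(4r^2)$. At any other point,
\[
\rho>1\qquad\text{and}\qquad r^{-1}\le C_0\rho^{(\gamma-1)/2}.
\]
If $n=3$, then $\ell(r)\le r^{-1}\le C_0\rho$, because $\gamma\le3$. If $n=2$, then $\ell(r)=\log(1+2/r)\le C_0\rho$ for every $\gamma$. Dividing \eqref{CS} by $\rho$ gives $\rho^{\gamma-1}\le C_0(1+\cD)$.
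\end{proof}

\begin{lem}[Maximum principle]\label{lem-max}
$\|u(t)\|_\infty+\|v(t)\|_\infty\le C_0e^{C_0t}$ for $t\in[0,T]$.
\end{lem}

\begin{proof}
Let $N(t)=\max\{\|v_0\|_\infty,\ \sup_{\tau\le t}\|u(\tau)\|_\infty\}$, which is continuous and nondecreasing.

\smallskip
\textbf{1. The effective velocity.} Along a trajectory put $\theta(t)=\int_0^ta\dd\tau$. By $\eqref{S}_2$,
\begin{equation}\label{convex}
v(t)=e^{-\theta(t)}v_0+\int_0^t\theta'(\tau)e^{\theta(\tau)-\theta(t)}u(\tau)\dd\tau .
\end{equation}
The weights are nonnegative and have total mass one, so $\|v(t)\|_\infty\le N(t)$.

\smallskip
\textbf{2. The velocity.} Fix $t_1\le T$ with $N(t_1)>0$. For $t\le t_1$ define
\[
\beta(t)=N(0)+\tfrac12N(t_1)+2\int_0^tKN\dd\tau,\qquad q=(|u|-\beta)_+ .
\]
Then $q(0)=0$, and the set $\{q(t)>0\}$ has finite measure. We use Stampacchia's truncation method \cite{St} and test $\eqref{S}_3$ with the radial field $qu/|u|$. This field is a Lipschitz function of $u$, so it lies in $H^1$. By \eqref{polar},
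\[
\nabla u:\nabla\Big(\frac{qu}{|u|}\Big)=|\nabla q|^2+\frac{m\,q|u|}{r^2}.
\]
Since $u_t\in L^2_tL^2$ and $|u-v|\le2N$, we obtain for almost every $t\le t_1$
\begin{equation}\label{trunc}
\frac12\frac{\mathrm d}{\mathrm dt}\|q\|_2^2+\nu\|\nabla q\|_2^2\le\int q\,(v-2u)\cdot\nabla q\dd x+\int q\Big(2aN-\frac{\nu m|u|}{r^2}-\beta'\Big)\dd x .
\end{equation}
Where $q>0$ we have $|u|>\frac12N(t)$, so Lemma \ref{lem-key} gives
\[
2aN\le\frac{\nu mN}{2r^2}+2KN\le\frac{\nu m|u|}{r^2}+\beta' .
\]
Thus the last integral in \eqref{trunc} is nonpositive. The other one is at most $\nu\|\nabla q\|_2^2+C_0N(t_1)^2\|q\|_2^2$. By Gr\"onwall's inequality $q=0$, that is, $|u|\le\beta$ on $[0,t_1]$.

\smallskip
\textbf{3. Conclusion.} We have shown that $N(t_1)\le\beta(t_1)$, which means
\[
N(t_1)\le2N(0)+4\int_0^{t_1}KN\dd\tau .
\]
This also holds if $N(t_1)=0$. Hence $N(t)\le2N(0)\exp(4\int_0^tK\dd\tau)$, and $\int_0^tK\dd\tau\le C_0(1+t)$ by Lemma \ref{lem-ent}.
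\end{proof}

Since $\nu\nabla\log\rho=v-u$, \eqref{good} gives $\rho\le C_0e^{4N(T)/\nu}$. Implosion is therefore excluded:
\begin{equation}\label{sup}
|u|+|v|+|\psi|+\rho+a\le C(T)\qquad\text{on }[0,T]\times\R^n .
\end{equation}

\section{Global Estimates for the Regular Solutions}\label{sec-est}

\subsection{The velocity gradient and non-formation of cavitation}\label{sub-grad}

\begin{lem}\label{lem-grad}
We have $\int_0^T\|\nabla u\|_\infty^2\dd t\le C(T)$, and \eqref{dens} holds.
\end{lem}

\begin{proof}
Let $g(t)=\|\nabla u(t)\|_\infty$ and $g_0(t)=\|\nabla e^{\nu t\Delta}u_0\|_\infty$. Since $H^2\subset L^\infty$, we know that $g\in L^2(0,T)$, and Lemma \ref{lem-heat}(a) gives $\|g_0\|_{L^2(0,T)}\le C(T)$. By \eqref{sup}, the right side of $\eqref{S}_3$ is bounded by $C(T)(1+g)$. Duhamel's formula and the heat kernel bound $\|\nabla e^{\nu t\Delta}f\|_\infty\le C_0t^{-1/2}\|f\|_\infty$ yield
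\[
g(t)\le g_0(t)+C(T)\int_0^t(t-\tau)^{-1/2}(1+g(\tau))\dd\tau .
\]
Multiply by $e^{-\lambda t}$ with $\lambda\ge1$. Young's convolution inequality gives
\[
\|e^{-\lambda t}g\|_{L^2(0,T)}\le C(T)+C(T)\lambda^{-1/2}\|e^{-\lambda t}g\|_{L^2(0,T)} .
\]
Choosing $\lambda^{1/2}=1+2C(T)$ proves the first claim.

For $x=X_t(y)$, \eqref{lagr} now gives $|\log\rho(t,x)-\log\rho_0(y)|\le C(T)$. Moreover $|x-y|\le C(T)$ by \eqref{sup}, and $\log\rho_0$ is Lipschitz. This proves \eqref{dens}.
\end{proof}

\subsection{The Sobolev estimate}
One linear estimate serves for both continuation and local existence. Given a field $w$, consider
\begin{equation}\label{L}
\begin{cases}
\Dt_wa+(\gamma-1)a\diver w=0,\\
\Dt_wv=a(w-v),\\
u_t-\nu\Delta u=F:=(v-2w)\cdot\nabla w+a(w-v),
\end{cases}
\end{equation}
with admissible initial values $(a_0,v_0,u_0)$. The relations \eqref{vars} are not imposed for $t>0$. A strong solution solves \eqref{L} with $w=u$.

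\begin{lem}\label{lem-lin}
Let $w\in E^s_T$ be radial. Then \eqref{L} has a unique solution with $a,v\in\cC_T$ and $u\in E^s_T\cap C_tH^s$. It is radial, and $a>0$. Let $\Lambda(t)=1+\|\nabla w(t)\|_\infty$, and suppose that $a+|v|+|w|\le M$ on $[0,T]\times\R^n$. Then
\begin{gather}
\|F\|_{H^{s-1}}\le C_M\Lambda\,(Y+\|w\|_{H^s}),\label{F}\\
Y(t)^2+\|u\|_{E^s_t}^2\le c_T\big(Y(0)^2+\|u_0\|_{H^s}^2\big)+c_TC_M\int_0^t\Lambda^2\big(Y^2+\|w\|_{H^s}^2\big)\dd\tau .\label{tame}
\end{gather}
Apart from $(n,\nu,\gamma)$, the constant $C_M$ depends only on $M$, and $c_T\ge1$ depends only on $T$. Both are nondecreasing.
\end{lem}

\begin{proof}
Lemma \ref{lem-tr}(b) gives first $a\in\cC_T$ and then $v\in\cC_T$. Integration along trajectories shows that $a>0$. The product $av$ satisfies
\[
\Dt_w(av)+\big((\gamma-1)\diver w+a\big)av=a^2w,
\]
so $av\in C_tL^2$ by Lemma \ref{lem-tr}(a). We claim that
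\[
\|a\diver w\|_{H^{s-1}}+\|a(w-v)\|_{H^{s-1}}+\|(v-2w)\cdot\nabla w\|_{H^{s-1}}\le C_M\Lambda\,(Y+\|w\|_{H^s}).
\]
Indeed, the three $L^2$ norms are at most $C_M\|w\|_{H^1}+\|av\|_2$, and the derivatives of order $1\le k\le s-1$ are bounded by \eqref{moser}. This proves \eqref{F}. Now apply \eqref{tr-a} to $av$, and \eqref{tr-b} to $a$ and $v$:
\[
Y(t)\le Y(0)+C_M\int_0^t\Lambda\,(Y+\|w\|_{H^s})\dd\tau .
\]
Since $\Lambda\in L^2(0,T)$, we have $F\in L^2_tH^{s-1}$, and Lemma \ref{lem-heat}(a) gives $u$. Squaring the last display and \eqref{heat}, and adding, yields \eqref{tame}. The flow of $w$ and the heat semigroup commute with $O(n)$, so the solution is radial.
\end{proof}

\section{Global Well-Posedness of Regular Solutions}\label{sec-global}

We prove Theorems \ref{thm-vac} and \ref{thm-pos} together, in five steps.

\smallskip
\textbf{1. Global existence.} Consider a strong solution on $[0,T]$ and apply \eqref{tame} with $w=u$. By \eqref{sup} and Lemma \ref{lem-grad}, both $M$ and $\int_0^T\Lambda^2\dd t$ are at most $C(T)$. Gr\"onwall's inequality gives
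\[
\sup_{t\le T}\big(\|a\|_\infty+\|v\|_\infty+Y+\|u\|_{H^s}\big)\le C(T).
\]
Fix $T_1<\infty$. As long as $T\le T_1$, the state at time $T$ is admissible with $I\le C(T_1)$. Theorem \ref{thm-local} then extends the solution by a time step that is independent of $T$. Starting from the local solution, we reach $T_1$ in finitely many steps.

\smallskip
\textbf{2. The solution is regular.} We use the product rules of Lemma \ref{lem-prod}. By \eqref{force}, $\nabla a=\kappa^{-1}a(v-u)$ belongs to the algebra $\cC_T$. It also belongs to $C_tL^2$, so $\nabla a\in C_tH^{s-1}$. Next, $\eqref{S}_1$ gives $a_t\in C_tL^2$ and
\[
-\nabla a_t=(\nabla u)\nabla a+(u\cdot\nabla)\nabla a+(\gamma-1)\big((\diver u)\nabla a+a\Delta u\big)\in C_tH^{s-2}.
\]
The other two equations give $v_t,u_t\in C_tH^{s-2}$, and \eqref{heat} gives $u_t\in L^2_tH^{s-1}$. Since $\nu\psi=v-u$, we have $\nabla\psi,\psi_t\in C_tH^{s-2}$. With \eqref{low} and \eqref{sup}, this is all the regularity required in Definition \ref{def-reg} when $\bar\rho=0$.

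When $\bar\rho>0$, \eqref{dens} gives $C(T)^{-1}\le\rho\le C(T)$, and on this range $\rho$ and $a$ are smooth functions of each other. So \eqref{low} and $\nabla a\in C_tH^{s-1}$ imply $\rho-\bar\rho\in C_tH^s$. Then $\rho_t=-\diver(\rho u)\in C_tH^{s-1}$.

In both cases $\nabla\rho=\rho\psi$ is bounded. Thus $\rho-\bar\rho$ and $u$ are uniformly continuous in $x$ and square integrable, which gives \eqref{FF}.

\smallskip
\textbf{3. Proof of (i).} With $F=(v-2u)\cdot\nabla u-\kappa\nabla a$, the function $u_t$ solves the heat equation with source
\[
F_t=(v_t-2u_t)\cdot\nabla u+(v-2u)\cdot\nabla u_t-\kappa\nabla a_t .
\]
By Step 2 and $\nabla u\in L^2_tH^2$, we have $F_t\in L^2_tH^{s-2}$. Lemma \ref{lem-heat}(b) with $j=s-1$ gives
\begin{equation}\label{ut}
u_t\in C((0,T];H^{s-1}),\qquad \sqrt t\,u_t\in E^{s-1}_T,\qquad \sqrt t\,u_{tt}\in L^2_tH^{s-2}.
\end{equation}
If $s=3$, then $F_t\in L^\infty_tL^2$, so $\sqrt t\,u_{tt}=\sqrt t\,(\nu\Delta u_t+F_t)\in L^\infty_tL^2$.

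From $\nu\Delta u=u_t-F$, \eqref{F}, and \eqref{GN}, we get for almost every $t$
\[
\|u\|_{H^{s+1}}\le C(T)\big(1+\|u_t\|_{H^{s-1}}+\|u\|_{H^3}^{1/2}\big).
\]
The last term can be absorbed, so $\sqrt t\,u\in L^\infty_tH^{s+1}$. This proves (i).

In particular, on each interval $[\tau,T]$ with $\tau>0$, the gradient $\nabla u$ is bounded and so belongs to the algebra $\cC$ of that interval. Hence $F\in C((0,T];H^{s-1})$, and $\nu\Delta u=u_t-F$ gives
\begin{equation}\label{ucont}
u\in C((0,T];H^{s+1}).
\end{equation}

\smallskip
\textbf{4. Proof of (ii)--(iv).} For $t\ge0$, the radial fields $u$, $u_t$, and $v$ are continuous in time with values in $H^s$, $H^{s-2}$, and $H^{s-1}_{\rm loc}$, respectively. For $t>0$, $u$ and $u_t$ gain one derivative, by \eqref{ut} and \eqref{ucont}. Multiply $v$ by a radial cutoff. Then use $H^2\subset C_b$, together with Lemma \ref{lem-rad}(a),(b) if $n=2$ and Lemma \ref{lem-rad}(d) if $n=3$. This gives all the statements about $u$ in (ii). It also shows that $v$ is continuous, except possibly at $x=0$ when $(n,s)=(3,2)$. The statements about the density follow from
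\[
\nu\nabla\rho=\rho(v-u),\qquad \rho_t=-u\cdot\nabla\rho-\rho\diver u .
\]

Let $\bar\rho=0$. Mass is conserved by \eqref{low}. The momentum vanishes because $\rho u$ is integrable and odd in $x$. In view of \eqref{sup} and Lemma \ref{lem-grad}, only the decay bound in (iv) remains. It follows from \eqref{FF} and Lemma \ref{lem-ent}:
\[
r^m\rho(t,r)\le\int_r^\infty z^m|\partial_z\rho|\dd z\le\nu^{-1}\|\rho\|_1^{1/2}\|\sqrt\rho\,(v-u)\|_2\le C_0 .
\]

\smallskip
\textbf{5. Uniqueness.} Let $(\rho_i,u_i)$, $i=1,2$, be regular solutions with the same data, not necessarily radial. Constants in this step may depend on both solutions. Each $\psi_i$ is bounded, and so is each $\rho_i$ (by \eqref{average} if $\bar\rho=0$). Thus $\rho_i$ is uniformly Lipschitz in $x$ and belongs to $C_tL^1_{\rm loc}$, so it is continuous. We may therefore divide the equations by $\rho_i>0$. The differences $U=u_1-u_2$ and $\sigma=\log\rho_1-\log\rho_2$ vanish initially and satisfy
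\begin{align*}
\Dt_{u_1}\sigma&=-U\cdot\psi_2-\diver U,\\
U_t-\alpha(\Delta U+\nabla\diver U)&=-u_1\cdot\nabla U-U\cdot\nabla u_2+\nu(\mathbb{D}U)\psi_1+\nu(\mathbb{D}u_2)\nabla\sigma-\kappa\nabla(a_1-a_2).
\end{align*}
Let $W(t)=\|U(t)\|_2^2+\alpha\int_0^t\|U\|_{H^1}^2\dd\tau$. Lemma \ref{lem-tr}(a) and Gr\"onwall's inequality give $\sigma\in C_tL^2$ and $\|\sigma\|_2^2\le CW$. Test the second equation with $U$ and integrate its last two terms by parts. Since $|a_1-a_2|\le C|\sigma|$ and $\|(\mathbb{D}u_2)U\|_{H^1}\le C\|u_2\|_{H^3}\|U\|_{H^1}$, we find
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|U\|_2^2+\alpha\|\nabla U\|_2^2\le C(1+\|u_2\|_{H^3})(\|U\|_2+\|\sigma\|_2)\|U\|_{H^1}.
\]
Hence $W'\le C(1+\|u_2\|_{H^3}^2)W$. The coefficient is integrable, so $U=0$ and $\sigma=0$. \qed

\section{Local Well-Posedness}\label{sec-local}

We prove Theorem \ref{thm-local}, using only Lemma \ref{lem-lin} and Appendix \ref{appA}. Let $T\le1$ and $R^2=2c_1I^2$, where $c_1$ is the constant $c_T$ for $T=1$. Let $\mathcal B$ be the set of radial fields $w$ with $\|w\|_{E^s_T}\le R$. By weak compactness, $\mathcal B$ is complete in the metric of $E^1_T$. For $w\in\mathcal B$ let $\Phi(w)=u$, where $(a,v,u)$ solves \eqref{L}. Below, $C_R$ depends only on $(R,n,\nu,\gamma)$.

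\smallskip
\textbf{1. $\Phi$ maps $\mathcal B$ into itself.} By \eqref{GN},
\begin{equation}\label{small}
\int_0^T\Lambda^2\dd t\le2T+C\int_0^T\|w\|_{H^2}\|w\|_{H^3}\dd t\le C_R\sqrt T .
\end{equation}
Integration along trajectories gives $a\le C_R$. Formula \eqref{convex}, with $w$ in place of $u$, gives $|v|\le C_R$. So we may take $M=C_R$. Then \eqref{tame}, \eqref{small}, and Gr\"onwall's inequality yield, for small $T$,
\[
Y(t)^2+\|u\|_{E^s_t}^2\le\big(c_1I^2+C_R\sqrt T\big)e^{C_R\sqrt T}\le R^2\qquad(t\le T).
\]

\smallskip
\textbf{2. $\Phi$ is a contraction.} Take $w_1,w_2\in\mathcal B$ and write $\delta f=f_1-f_2$. Setting $G=\delta a\,(w_1-v_1)+a_2(\delta w-\delta v)$, we have
\begin{align*}
\Dt_{w_1}\delta a&=-\delta w\cdot\nabla a_2-(\gamma-1)(\delta a\diver w_1+a_2\diver\delta w),\\
\Dt_{w_1}\delta v&=-\delta w\cdot\nabla v_2+G,\\
\delta F&=(\delta v-2\delta w)\cdot\nabla w_1+(v_2-2w_2)\cdot\nabla\delta w+G .
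\end{align*}
The first two lines form a linear system for $(\delta a,\delta v)$ with zero data. Its coefficients are bounded by $C_R\Lambda_1$. Its source has $L^2$ norm at most $C_R\|\delta w\|_{H^2}$, because $\|\nabla a_2\|_2+\|\nabla v_2\|_2\le R$. By Lemma \ref{lem-tr}(a) and Gr\"onwall's inequality,
\[
\|\delta a(t)\|_2+\|\delta v(t)\|_2\le C_R\|\delta w\|_{E^1_T},\qquad\text{and so}\qquad \|\delta F(t)\|_2\le C_R\Lambda_1(t)\|\delta w\|_{E^1_T}.
\]
Now \eqref{heat} and \eqref{small} give $\|\delta u\|_{E^1_T}\le C_RT^{1/4}\|\delta w\|_{E^1_T}$. For small $T$, $\Phi$ has a fixed point $u$, and the corresponding triple $(a,v,u)$ solves \eqref{S}.

\smallskip
\textbf{3. Return to \eqref{NS}.} Define $\rho>0$ by $a=A\gamma\rho^{\gamma-1}/\nu$. By $\eqref{S}_1$, $\rho$ solves the continuity equation and is given by \eqref{lagr}. That formula shows that $\rho$ is continuous and that $\psi=\nabla\log\rho\in L^\infty_tL^2_{\rm loc}$. Equation \eqref{psi} holds in distributions. Combining it with \eqref{S}, we see that $z=v-u-\nu\psi$ satisfies
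\[
\Dt_uz+z\cdot\nabla u=0,\qquad z(0)=0 .
\]
So $z=0$ by Lemma \ref{lem-tr}(a). Hence \eqref{vars} and \eqref{force} hold, and $\rho$ times $\eqref{S}_3$ is the momentum equation. \qed

\appendix

\section{Some Basic Lemmas}\label{appA}

The facts in this appendix are standard. We use the Sobolev embeddings $H^1\subset L^4$ and $H^2\subset C_b$ for $n\le3$, and the Gagliardo--Nirenberg inequalities \cite{Ni}
\begin{equation}\label{GN}
\|f\|_\infty^2\le C\|f\|_{H^1}\|f\|_{H^2},\qquad \|\nabla f\|_4^2\le C\|f\|_\infty\|\nabla^2f\|_2 .
\end{equation}
Let $\cA=\{f\in L^\infty:\nabla f\in H^{s-2}\}$, with its natural norm.

\begin{lem}[Products]\label{lem-prod}
For $k=1,2$,
\begin{align}
\|\nabla^k(fg)\|_2&\le C\big(\|f\|_\infty\|\nabla^kg\|_2+\|g\|_\infty\|\nabla^kf\|_2\big),\label{moser}\\
\|\nabla^k(w\cdot\nabla f)-w\cdot\nabla\nabla^kf\|_2&\le C\big(\|\nabla w\|_\infty\|\nabla^kf\|_2+\|f\|_\infty\|\nabla^{k+1}w\|_2\big).\label{comm}
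\end{align}
Multiplication is bounded from $H^2\times H^j$ to $H^j$ for $j=0,1,2$, and from $H^{s-1}\times H^{s-1}$ to $H^{s-2}$. The spaces $\cA$ and $\cC_T$ are algebras. Multiplication by an element of $\cC_T$ preserves $C_tH^{s-2}$ and $L^2_tH^{s-2}$.
\end{lem}

\begin{proof}
Use the Leibniz rule, and estimate the remaining products in $L^4\times L^4$ by \eqref{GN} or by $H^1\subset L^4$. For continuity in time, note that if a bounded sequence in $L^\infty$ converges in $L^2_{\rm loc}$, then its product with a fixed $L^2$ function converges in $L^2$.
\end{proof}

\begin{lem}[Heat equation]\label{lem-heat}
Let $j\ge1$ and $F\in L^2_tH^{j-1}$, and let $z\in C_tL^2$ be the solution of $z_t-\nu\Delta z=F$ with a given initial value in $L^2$.
\begin{enumerate}
\item[(a)] If $z(0)\in H^j$, then $z\in C_tH^j$ and, with $c_T$ nondecreasing in $T$,
\begin{equation}\label{heat}
\|z\|_{E^j_T}+\|z_t\|_{L^2_tH^{j-1}}\le c_T\big(\|z(0)\|_{H^j}+\|F\|_{L^2_tH^{j-1}}\big).
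\end{equation}
\item[(b)] If $z\in L^2_tH^j$, then $z\in C((0,T];H^j)$, $\sqrt t\,z\in E^j_T$, and $\sqrt t\,z_t\in L^2_tH^{j-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the usual energy estimate. In (b), $z(\tau)\in H^j$ for almost every $\tau$, and (a) applies on $[\tau,T]$. Square the estimate. Integrating in $\tau$ over $(0,t)$ bounds $t\|z(t)\|_{H^j}^2$, and integrating over $(0,T)$ bounds the two weighted time integrals.
\end{proof}

Let $w\in E^s_T$. Then $w$ is bounded and $\nabla^kw\in L^2_tC_b$ for $k\le s-1$. So its flow $X_t$ consists of $C^{s-1}$ diffeomorphisms, and the derivatives of $X_t^{\pm1}$ of orders $1$ to $s-1$ are bounded on $[0,T]\times\R^n$. For $f\in L^\infty_tL^2_{\rm loc}$ we read $w\cdot\nabla f$ as $\diver(fw)-f\diver w$. Testing with the Lipschitz functions $\phi(t,X_t^{-1}(x))$, $\phi\in C_c^\infty$, shows that
\begin{equation}\label{tr}
\Dt_wf+Bf=S,\qquad f(0)=f_0,
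\end{equation}
is equivalent to the corresponding linear differential equation along almost every trajectory.

\begin{lem}[Transport equation]\label{lem-tr}
Let $w\in E^s_T$.
\begin{enumerate}
\item[(a)] Let $p\in\{1,2\}$, $f_0\in L^p$, and $S\in L^1_tL^p$, and let $B\in L^1_tL^\infty$ be matrix-valued. If $f\in L^\infty_tL^2_{\rm loc}$ solves \eqref{tr}, then $f\in C_tL^p$ and
\begin{equation}\label{tr-a}
\|f(t)\|_p\le\|f_0\|_p+\int_0^t\big(\|S\|_p+(\|B\|_\infty+\|\diver w\|_\infty)\|f\|_p\big)\dd\tau .
\end{equation}
\item[(b)] Let $f_0\in\cA$, let $B$ be scalar, and suppose that $\int_0^T(\|B\|_{\cA}+\|S\|_{\cA})\dd t<\infty$. Then \eqref{tr} has a unique solution $f\in\cC_T$, and $y(t)=\|\nabla f(t)\|_{H^{s-2}}$ satisfies
\begin{equation}\label{tr-b}
y(t)\le y(0)+C\int_0^t\big(\|\nabla(S-Bf)\|_{H^{s-2}}+\|\nabla w\|_\infty\,y+\|f\|_\infty\|w\|_{H^s}\big)\dd\tau .
\end{equation}
\end{enumerate}
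\end{lem}

\begin{proof}
(a) Let $J=\det\nabla X_t$ and $g=J^{1/p}f\circ X_t$. Then $\|g\|_p=\|f\|_p$ and
\[
g_t=\big((p^{-1}\diver w-B)\circ X_t\big)g+J^{1/p}S\circ X_t .
\]
This gives $g\in C_tL^p$ and \eqref{tr-a}. Composition with $X_t^{-1}$ is strongly continuous in $t$ on $L^p$, as one checks on the dense subspace $C_c$. So $f\in C_tL^p$.

(b) By \eqref{moser} and the chain rule, $\cA$ is a Banach algebra on which composition with $X_t^{\pm1}$ is uniformly bounded. The variation of constants formula along trajectories therefore gives a solution with $\sup_t\|f\|_{\cA}<\infty$. Differentiate \eqref{tr} $k$ times for $1\le k\le s-1$, and apply (a) and \eqref{comm}. This gives $\nabla f\in C_tH^{s-2}$ and \eqref{tr-b}. Finally, $f_t\in L^1_tL^2_{\rm loc}$, so $f\in C_tL^2_{\rm loc}$.
\end{proof}

\section{Sobolev Embeddings for Radial Vector Fields}

The embeddings (a)--(c) were observed in \cite[\S2 and Appendix C]{CZZ}. We include short proofs.

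\begin{lem}\label{lem-rad}
Let $f=\varphi(r)x/r\in H^1_{\rm loc}(\R^n)$.
\begin{enumerate}
\item[(a)] If $n=2$ and $\nabla f\in L^2$, then $f$ is continuous and $\|f\|_\infty\le\|\nabla f\|_2$.
\item[(b)] If $n=2$ and $f\in H^3$, then $\nabla^2f$ is continuous and $\|\nabla^2f\|_\infty\le C\|f\|_{H^3}$.
\item[(c)] If $n=3$ and $\nabla f\in H^1$, then $f$ is bounded.
\item[(d)] If $f\in H^k$ with $k\ge1$, and $\Omega$ is a closed annulus $\{0<r_1\le|x|\le r_2\}$, then $\|f\|_{C^{k-1}(\Omega)}\le C_\Omega\|f\|_{H^k}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{polar},
\[
\int_0^\infty|(\varphi^2)'|\,r^{m-1}\dd r\le\int_0^\infty\Big(|\varphi'|^2+\frac{\varphi^2}{r^2}\Big)r^m\dd r\le\|\nabla f\|_2^2 .
\]
If $n=2$, then $\varphi^2$ has a limit at $r=0$. The limit is zero because $\varphi^2/r$ is integrable, and (a) follows. If $n=3$, the same inequality shows that $f$ is bounded on $\{r\ge1\}$. On the unit ball we use $H^2_{\rm loc}\subset L^\infty_{\rm loc}$. This proves (c).

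For (b), radial mollification and cutoff reduce us to $f=x\chi(r)\in C_c^\infty$. Then $\Delta f=g(r)x/r$, where
\[
g=r\chi''+3\chi'=r^{-2}(r^3\chi')' .
\]
Integrating from $0$ gives $|\chi'|\le\frac13\|g\|_\infty$, and hence $r|\chi''|\le2\|g\|_\infty$. Therefore $|\nabla^2f|\le C(|\chi'|+r|\chi''|)\le C\|\Delta f\|_\infty$, and we apply (a) to $\Delta f$.

Part (d) is the one-dimensional Sobolev embedding for $\varphi$ on $[r_1,r_2]$.
\end{proof}

\end{document}
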